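\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\Nuc}[1]{\mathcal{N}(#1)}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\NatTy}{\mathbb{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\is}{\coloneqq}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Nuclei of a Spectral Locale and Resizing\\ in Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
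In an elementary topos, the nuclei on a locale form a frame. Tosun and Escard\'o developed locale theory in univalent type theory without resizing axioms, using large and locally small frames with small bases, and left open whether this theorem survives there. We show that it does not, and that it is equivalent to resizing. Given the higher inductive type of sheafification, the nuclei on a nontrivial spectral locale form a frame with a small basis if and only if the type of small propositions is small. The weaker forms of the theorem are not available either. If the order on the nuclei of the Cantor locale is small, then type theory interprets second-order arithmetic, and the existence of binary joins of nuclei is unprovable even with univalence and weak excluded middle.
\end{abstract}

\noindent\emph{Keywords:} locale theory, nucleus, dissolution, spectral locale, resizing, predicativity, univalent type theory

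\section{Introduction}\label{sec:intro}

The nuclei on a locale $X$ form a frame $\Nuc{X}$, which is obtained from the frame of opens of $X$ by freely adding complements~\cite{isbell,stone-spaces}. This holds in every elementary topos~\cite{joyal-tierney}, and much of constructive locale theory rests on it. In particular, Escard\'o obtained the patch of a spectral locale as a subframe of $\Nuc{X}$~\cite{patch-full}.

Tosun and Escard\'o~\cite{tosun-escardo} constructed the patch in univalent type theory without resizing axioms, working with large, locally small, and small complete frames with small bases. They had to bypass $\Nuc{X}$, because they did not know whether it is a frame in that setting. The question remains open in the subsequent work~\cite{arrieta,tosun-thesis}. Behind it lies a broader one: can predicative locale theory recover the basic constructions of the topos-valid theory, or do some of them require impredicativity?

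To say that $\Nuc{X}$ is a frame of the above kind is to ask for a small basis, a small order, and joins. We show that none of the three can be had predicatively.
\begin{enumerate}
\item Our main result is that the nuclei on a nontrivial spectral locale, or on a locale with a small basis and a point, form a frame with a small basis \emph{if and only if} the type $\Omega$ of small propositions is small (Theorem~\ref{thm:main}). The same holds for any other construction with the universal property of the frame of nuclei. The category of locales with small bases is therefore closed under this construction exactly when the small sets already form an elementary topos. This equivalence uses the higher inductive type of sheafification.
\item If the order on the nuclei of the Cantor locale is small, then type theory interprets classical second-order arithmetic with full comprehension (Theorem~\ref{thm:z2}).
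\item The existence of binary joins of nuclei is unprovable for each of the locales in~(i), even with univalence, sheafification, and weak excluded middle (Theorem~\ref{thm:gap}). The same goes for Tarski's least fixed point theorem for the lattice $\Omega$.
\end{enumerate}
The main step in (i) is a criterion for resizing that does not mention locales. Excluded middle is equivalent to Clavius's law $((p=\bot)\to p)\to p$, and it makes $\Omega$ small. We prove that $\Omega$ is still small if $\bot$ is replaced by an arbitrary small family of propositions.

The closest earlier results are those of de Jong and Escard\'o~\cite{small-types}, who derive resizing from the existence of \emph{small} complete posets, and the related independence results of Curi~\cite{curi} in constructive set theory. These do not apply to large frames with small bases, which were adopted in order to avoid them. Grayson~\cite{grayson} and Gambino~\cite{gambino} showed that the double-negation topology cannot be proved predicatively to have a small presentation, and Lemma~\ref{lem:retract} below adapts the idea behind this. On the positive side, Vickers~\cite{vickers} showed that the inductively generated sublocales of an inductively generated formal topology form a coframe.

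We proceed as follows. Section~\ref{sec:foundations} fixes the type theory and the terminology. Section~\ref{sec:point} relates the nuclei on a locale to those on the one-point locale. In Section~\ref{sec:clavius} we prove the criterion for resizing, from which we derive the main theorem in Section~\ref{sec:main}. Section~\ref{sec:z2} treats local smallness, and Section~\ref{sec:models} constructs the model in which joins fail.

\section{Foundations}\label{sec:foundations}

Our base theory is that of~\cite{tosun-escardo}. It is Martin-L\"of Type Theory with $\prod$, $\sum$, $+$, identity types, the empty and unit types, natural numbers, lists, and a tower of universes. To this we add function extensionality, propositional extensionality, propositional truncations, and set quotients. The last two are specified by their universal properties and do not raise the universe level. Univalence is not needed for our proofs, but it holds in our models.

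\subsection{Size}

Fix a universe $\UU$. A type is \emph{small} if it is equivalent to one in $\UU$, and a family is small if its index type is. We write $\Omega : \UU^+$ for the type of propositions in $\UU$. Following~\cite{small-types}, \emph{$\Omega$-resizing} is the statement that $\Omega$ is small.

Statements such as ``is small'' and ``has a small basis'' are understood as truncated. A small proposition has a unique copy in $\Omega$, with which we identify it. A retract of a small set is small, being equivalent to the set of fixed points of an idempotent.

\subsection{Locales and nuclei}

\begin{defn}[Frame]
A \emph{frame} is a poset in $\UU^+$ whose order is small, meaning that each proposition $U\le V$ is small, and which has finite meets and small joins, with binary meets distributing over joins. A \emph{small basis} is a small family $\{B_i\}_{i:I}$ of elements such that every element is the join of some small subfamily.
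\end{defn}

A locale $X$ is given by a frame $\opens{X}$, and a map $f:X\to Y$ by a frame homomorphism $f^*:\opens{Y}\to\opens{X}$. The one-point locale $\One$ has the frame $\Omega$, and a \emph{point} of $X$ is a map $\One\to X$. For $p:\Omega$, we put
\[
  [p]\is\bigvee_{x:p}\top \;:\;\opens{X}.
\]
The map $[-]$ is the unique frame homomorphism $\Omega\to\opens{X}$, and $[p]\le V$ holds iff $p\to(\top\le V)$.

A locale is \emph{spectral} if it has a small basis of compact opens that is closed under finite meets. It is \emph{nontrivial} if $\bot\ne\top$. By the Adjoint Functor Theorem of~\cite[Section~4]{tosun-escardo}, a frame with a small basis has Heyting implications, and every frame homomorphism out of it has a right adjoint.

\begin{defn}[Nucleus]
A \emph{nucleus} on $X$ is a map $j:\opens{X}\to\opens{X}$ with $U\le j(U)=j(j(U))$ and $j(U\wedge V)=j(U)\wedge j(V)$. We denote by $\Nuc{X}$ the poset of nuclei under the pointwise order.
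\end{defn}

Examples are the \emph{closed} nuclei $U\vee(-)$ and, given a small basis, the \emph{open} nuclei $U\Rightarrow(-)$. The type $\Nuc{X}$ lives in $\UU^+$. Its order quantifies over all opens, so it is not small \emph{a priori}.

\subsection{Sheafification}

\begin{defn}[Sheaf]
Let $e=\{e_i\}_{i:I}$ be a family in $\Omega$ indexed by a small set. A set $Z$, in any universe, is an \emph{$e$-sheaf} if the map $Z\to(e_i\to Z)$ sending an element to the constant function is an equivalence for every $i$. A \emph{sheafification} of a small set $A$ is a small $e$-sheaf $LA$ with a map $\eta:A\to LA$, through which every map from $A$ to an $e$-sheaf factors uniquely.
\end{defn}

To \emph{assume sheafification} is to assume an operation giving $LA$ and $\eta$ for all $e$ and $A$. This is the set-level form of the nullification of Rijke, Shulman, and Spitters~\cite{rss}. It is provided by the set-truncated higher inductive type with constructors $\eta:A\to LA$ and $\ext_i:(e_i\to LA)\to LA$, subject to
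\begin{equation}\label{eq:ext}
  \ext_i(f)=f(x)\quad\text{for }x:e_i,
  \qquad\qquad
  \ext_i(x\mapsto z)=z.
\end{equation}
We mention this assumption whenever we use it. It does not itself imply $\Omega$-resizing, as the models of Section~\ref{sec:models} show.

\begin{lem}\label{lem:L-prop}
A sheafification $Lr$ of a proposition $r$ is a proposition.
\end{lem}
\begin{proof}
For $a:r$, the identity on $Lr$ and the constant map at $\eta(a)$ agree after composition with $\eta$. Hence $y=\eta(a)$ for all $y:Lr$ and $a:r$. This says that, for any $y$, the identity and the constant map at $y$ agree after composition with $\eta$. They are therefore equal.
\end{proof}

\section{Nuclei on the one-point locale}\label{sec:point}

We first recall the nuclei that define the Boolean sublocales of $\One$.

\begin{defn}[Boolean nucleus]
For $d:\Omega$, let $\beta_d$ be the nucleus $q\mapsto((q\to d)\to d)$ on $\One$, and let $\Omega_d$ be its type of fixed points. A proposition $r:\Omega$ is \emph{$d$-dense} if $\beta_d(r)$ holds.
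\end{defn}

Note that $\beta_d(\bot)=\beta_d(d)=d$. The poset $\Omega_d$ is a frame with the small basis $\{\top\}$. Its meets are those of $\Omega$, its joins are $\beta_d(\exists_i\, q_i)$, and its bottom element is $d$. It is Boolean, the complement of $q$ being $q\to d$. We write $\One_d$ for the corresponding locale.

\begin{lem}\label{lem:dense}
Let $d:\Omega$.
\begin{enumerate}
\item For every $q:\Omega$, the proposition $q\vee(q\to d)$ is $d$-dense.
\item If $r$ is $d$-dense, then $\Omega_d\to(r\to\Omega_d)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $q\vee(q\to d)$ implies $d$, then $q\to d$ holds, and hence so does $d$.

(ii) The inverse sends $f$ to $\prod_{x:r}f(x)$, which is fixed by $\beta_d$ because each $f(x)$ is. Since $r$ is a proposition, this product equals $f(x)$ for every $x:r$. It remains to see that $r\to q$ implies $q$ for $q:\Omega_d$. If $r\to q$ and $q\to d$, then $d$ holds by the density of $r$. So $r\to q$ implies $\beta_d(q)$, which is $q$.
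\end{proof}

On the empty locale there is just one nucleus, so our results need a nondegeneracy condition.

\begin{defn}[Admissible locale]
A locale is \emph{admissible} if it has a small basis and a point, or if it is spectral and nontrivial.
\end{defn}

\begin{lem}\label{lem:lift}
For every admissible locale $X$, there is a monotone map $j\mapsto\hat\jmath$ from $\Nuc{\One}$ to $\Nuc{X}$ such that, for all $U,V:\opens{X}$ and $q:\Omega$,
\begin{enumerate}
\item $j(V\le U)$ implies $V\le\hat\jmath(U)$, and
\item $\top\le\hat\jmath([q])$ implies $j(q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $X$ has a small basis and a point $x$. Let $x_*$ be the right adjoint of $x^*$ and put $\hat\jmath\is x_*\circ j\circ x^*$. Then $V\le\hat\jmath(U)$ holds iff $x^*(V)\to j(x^*(U))$, and $\hat\jmath$ is a nucleus. If $x^*(V)$ holds, then $V\le U$ implies $x^*(U)$, so $j(V\le U)$ implies $j(x^*(U))$. This gives (i), and (ii) follows from $x^*([q])=q$.

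Now suppose that $X$ is nontrivial and spectral, with a basis $\{B_i\}_{i:I}$ of compact opens. Put
\[
  \hat\jmath(U)\is\bigvee\{B_i\mid i:I,\ j(B_i\le U)\}.
\]
A basic open $B\le\hat\jmath(U)$ is below a finite join of members of this family. As $j$ preserves finite meets, we get
\[
  B\le\hat\jmath(U)\quad\text{iff}\quad j(B\le U).
\]
The nucleus laws for $\hat\jmath$ follow from those for $j$ by testing against basic opens, and so does (i). For (ii), take $B$ to be $\top$ to obtain $j(\top\le[q])$. If $\top\le[q]$, then a finite subfamily of the $q$-indexed family defining $[q]$ covers $\top$. It is not empty, by nontriviality, so $q$ holds. Hence $j(q)$.

In both cases, $\hat\jmath$ is monotone in $j$ by construction.
\end{proof}

\begin{cor}\label{cor:retract}
Let $X$ be admissible. If $\Nuc{X}$ has binary joins, then so does $\Nuc{\One}$. If the order of $\Nuc{X}$ is small, then so is that of $\Nuc{\One}$.
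\end{cor}
\begin{proof}
For $m:\Nuc{X}$, put $m^\flat(q)\is(\top\le m([q]))$. This is inflationary and preserves binary meets, and it is idempotent because $[m^\flat(q)]\le m([q])$. The map $m\mapsto m^\flat$ is monotone, and $\hat\jmath^{\,\flat}=j$ by Lemma~\ref{lem:lift}. It follows that $j\le k$ iff $\hat\jmath\le\hat k$, and that $(\hat\jmath\vee\hat k)^\flat$ is a join of $j$ and $k$.
\end{proof}

\section{A criterion for resizing}\label{sec:clavius}

Given a family $e=\{e_i\}_{i:I}$ in $\Omega$, we write $p\in e$ for $\exists_{i:I}\,(e_i=p)$.

\begin{defn}[Clavius family]
A \emph{Clavius family} is a small family $e$ in $\Omega$ such that, for every $p:\Omega$,
\[
  \bigl((p\in e)\to p\bigr)\to p.
\]
\end{defn}

The one-element family $\{\bot\}$ is a Clavius family iff excluded middle holds in $\UU$. In general, the condition only says that $p\in e$ is $p$-dense, and $e$ need not list all propositions. We shall build a small set that does, by applying the condition to propositions produced by sheafification. Relativising negation to the proposition that is being proved is a familiar device from Friedman's translation~\cite{friedman}.

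In the next two lemmas, we assume sheafification and fix a Clavius family $e=\{e_i\}_{i:I}$, indexed by a set, and a proposition $d:\Omega$. A \emph{sheaf} means a sheaf for the family of $d$-dense members of $e$, which is indexed by the small set $\sum_{i:I}\beta_d(e_i)$. We write $L_d$ for the corresponding sheafification.

\begin{lem}\label{lem:all-dense}
For every sheaf $Z$ and every $d$-dense $r:\Omega$, the map $Z\to(r\to Z)$ is an equivalence.
\end{lem}
\begin{proof}
Let $q\is L_d\,r$, which is a small proposition by Lemma~\ref{lem:L-prop}. It is $d$-dense, since $r$ implies it. Suppose that $q\in e$. Then $q$ is a $d$-dense member of $e$ and also a sheaf, so $q$ is equivalent to $q\to q$, which holds. We have shown $(q\in e)\to q$, and hence $q$ holds because $e$ is a Clavius family.

Thus $L_d\,r$ is a singleton. The map in question is the composite $Z\to(L_d\,r\to Z)\to(r\to Z)$ of two equivalences.
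\end{proof}

\begin{lem}\label{lem:retract}
The type $\Omega_d$ is a retract of the small set $L_d\Two$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dense}(ii), $\Omega_d$ is a sheaf. So we have a map $h:L_d\Two\to\Omega_d$ with $h(\eta(1))=\top$ and $h(\eta(0))=d$. We construct a section of $h$.

Let $q:\Omega_d$ and $r\is q\vee(q\to d)$. Define $g:q+(q\to d)\to L_d\Two$ to be $\eta(1)$ on the first summand and $\eta(0)$ on the second. If both summands are inhabited, then $d$ holds. In that case $\bot$ is $d$-dense, so $L_d\Two$ is a singleton by Lemma~\ref{lem:all-dense}. Any two values of $g$ are therefore equal. As its codomain is a set, $g$ factors through the truncation $r$ of its domain~\cite{keca}. By Lemmas~\ref{lem:dense}(i) and~\ref{lem:all-dense}, there is a unique $s(q):L_d\Two$ that is equal to every value of $g$.

If $q$ holds, then $h(s(q))=\top=q$. If $q\to d$ holds, then $h(s(q))=d=q$, since $d$ is the bottom element of $\Omega_d$. So $r$ implies $h(s(q))=q$, and Lemma~\ref{lem:dense}(ii) gives $h(s(q))=q$.
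\end{proof}

\begin{thm}\label{thm:clavius}
Assume sheafification. Then $\Omega$ is small iff there is a Clavius family.
\end{thm}
\begin{proof}
If $\Omega$ is small, take the family of all propositions. Conversely, let $e=\{e_i\}_{i:I}$ be a Clavius family. After quotienting $I$ by the relation $e_i\leftrightarrow e_k$, we may assume that it is a set. Consider the maps
\[
  \Omega\longrightarrow\prod_{i:I}\Omega_{e_i}\longrightarrow\Omega,
  \qquad
  p\mapsto\{\beta_{e_i}(p)\}_{i:I},
  \qquad
  \{q_i\}_{i:I}\mapsto\prod_{i:I}q_i.
\]
We claim that their composite is the identity. Certainly $p$ implies each $\beta_{e_i}(p)$. Suppose that every $\beta_{e_i}(p)$ holds. If $p\in e$, then one of these propositions is $\beta_p(p)=p$. Thus $(p\in e)\to p$, and so $p$ holds.

The construction of Lemma~\ref{lem:retract} is uniform in $d$. It follows that $\Omega$ is a retract of the small set $\prod_{i:I}L_{e_i}\Two$, and so it is small.
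\end{proof}

\section{Small bases for the frame of nuclei}\label{sec:main}

We now extract a Clavius family from a small basis of nuclei. Only the open nuclei need to be generated by it, so discarding some of the other nuclei would not avoid the conclusion.

\begin{prop}\label{prop:basis}
Let $X$ be admissible and let $\{k_i\}_{i:I}$ be a small family of nuclei on $X$ such that
\begin{enumerate}
\item each proposition $e_i\is(k_i\le\id)$ is small, and
\item each open nucleus is the least upper bound in $\Nuc{X}$ of the $k_i$ below it.
\end{enumerate}
Then $e$ is a Clavius family.
\end{prop}
\begin{proof}
Let $p:\Omega$ and assume $(p\in e)\to p$. Let $o$ be the open nucleus $[p]\Rightarrow(-)$, and let $m$ be the nucleus that Lemma~\ref{lem:lift} assigns to $\beta_p$. We show that $o\le m$.

Suppose $k_i\le o$. If $p$ holds, then $o=\id$, so $p$ implies $e_i$. If in addition $e_i\to p$, then $e_i=p$, and our assumption gives $p$. Thus $e_i$ is $p$-dense. For any open $U$, the proposition $e_i$ implies $k_i(U)\le U$, so $\beta_p(k_i(U)\le U)$ holds. By Lemma~\ref{lem:lift}(i), we get $k_i(U)\le m(U)$.

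It follows that $o\le m$, and so $\top=o([p])\le m([p])$. Lemma~\ref{lem:lift}(ii) gives $\beta_p(p)$, which is $p$.
\end{proof}

One might still hope to obtain the universal property of $\Nuc{X}$ by some construction that does not use nuclei.

\begin{defn}[Dissolution]
Let $X$ be a locale with a small basis. A \emph{dissolution} of $X$ is a map $\delta:Y\to X$ that is terminal among the maps $f:Z\to X$ for which $Z$ has a small basis and $f^*(U)$ has a Boolean complement for every $U:\opens{X}$.
\end{defn}

\begin{prop}\label{prop:cover}
Let $Y$ be a locale with a small basis $\{B_i\}_{i:I}$. Suppose that, for every $p:\Omega$, the open $[p]$ of $Y$ has a Boolean complement and there is a map $\One_p\to Y$. Then the propositions $e_i\is(B_i\le\bot)$ form a Clavius family.
\end{prop}
\begin{proof}
Let $p:\Omega$ and assume $(p\in e)\to p$. Let $h:\opens{Y}\to\Omega_p$ be a frame homomorphism, and write the complement $W$ of $[p]$ as a small join $\bigvee_{i\in J}B_i$. Since $h([p])=\beta_p(p)=p$ is the bottom element of $\Omega_p$, we have $h(W)=\top$. That is,
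\[
  \bigl((\exists_{i\in J}\,h(B_i))\to p\bigr)\to p.
\]
It therefore suffices to prove $p$ under the assumption that $h(B_i)$ holds for some $i\in J$. If $p$ holds, then $W=\bot$, and so $e_i$ holds. If $e_i$ holds, then $h(B_i)=h(\bot)=p$, and so $p$ holds. Hence $e_i=p$, and our assumption gives $p$.
\end{proof}

We can now prove the main theorem. Its last condition is satisfied, in a topos, by the Boolean cover used in Barr's theorem~\cite{barr}.

\begin{thm}\label{thm:main}
Assume sheafification. The following are equivalent.
\begin{enumerate}
\item $\Omega$ is small.
\item For every locale $X$ with a small basis, $\Nuc{X}$ is a frame with a small basis.
\item For some admissible locale $X$, $\Nuc{X}$ is a frame with a small basis.
\item Every locale with a small basis has a dissolution.
\item The one-point locale has a dissolution.
\item Some Boolean locale with a small basis receives a map from $\One_p$ for every $p:\Omega$.
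\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). A frame with a basis $\{B_i\}_{i:I}$ is a retract of $I\to\Omega$, by way of $U\mapsto\{B_i\le U\}_{i:I}$. Hence the frames with small bases are exactly the small frames. The small sets form an elementary topos~\cite[Section~10.1]{hottbook}, and these are its frames. We may therefore use the topos-valid theorem that $\Nuc{X}$ is a frame and that $U\mapsto U\vee(-)$ is universal among frame homomorphisms with complemented values; see \cite[Section~II.2]{stone-spaces} and~\cite{joyal-tierney}. This gives (ii) and (iv). For (vi), take the small Boolean frame $\prod_{p:\Omega}\Omega_p$ with its projections.

Condition (ii) implies (iii) because $\One$ is admissible, and (iv) implies (v). By Theorem~\ref{thm:clavius}, it remains to obtain a Clavius family from each of (iii), (v), and (vi). For (iii), use Proposition~\ref{prop:basis}, and for (vi), use Proposition~\ref{prop:cover}. For (v), let $\delta:Y\to\One$ be a dissolution. Each open $[p]=\delta^*(p)$ is complemented. Each map $\One_p\to\One$ factors through $Y$, because $\Omega_p$ is Boolean and has a small basis. So Proposition~\ref{prop:cover} applies again.
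\end{proof}

\section{Local smallness and second-order arithmetic}\label{sec:z2}

In this section, we drop both the basis and the joins, and keep only the smallness of the order. Sheafification is not used.

We interpret second-order arithmetic by the negative translation. Numbers range over $\NatTy$, sets range over the large type $\mathcal{P}\is(\NatTy\to\Omega_\bot)$, and disjunctions and existential quantifiers are doubly negated. A formula with parameters then denotes a $\neg\neg$-stable proposition in $\UU^+$. Classical logic and induction are valid, and comprehension is valid for any formula whose instances are all small. This includes the arithmetical formulas, so the theorems of $\mathsf{ACA}_0$ hold. We use the following consequences of $\mathsf{ACA}_0$~\cite{simpson}:
\begin{itemize}
\item if $\sigma$ is $\Sigma^0_1$, then $\forall\alpha\,\sigma(\alpha)$ is equivalent to an arithmetical formula, by K\"onig's lemma;
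\item every $\Pi^1_1$ formula is equivalent to some $\forall\alpha\,\varphi(\alpha)$ with $\varphi$ in $\Sigma^0_2$, by Kleene's normal form;
\item every formula is equivalent to a $\Pi^1_n$ formula for some $n$.
\end{itemize}

The \emph{Cantor locale} $\mathbf{C}$ is the Stone locale whose opens are the small ideals of the free Boolean algebra on generators $g_0,g_1,\dots$ We identify the elements $K$ of this algebra with the principal ideals, and code them by numbers. Each $\alpha:\mathcal{P}$ determines a frame homomorphism $\alpha^*:\opens{\mathbf{C}}\to\Omega_\bot$ with $\alpha^*(g_n)=\alpha(n)$.

\begin{defn}[Representable formula]
A formula $\varphi(\alpha)$ with parameters is \emph{representable} if the proposition
\begin{equation}\label{eq:cover}
  \prod_{\alpha:\mathcal{P}}\ \varphi(\alpha)\to\alpha^*(K)\to\alpha^*(U)
\end{equation}
is small for every $K$ and every $U:\opens{\mathbf{C}}$. In this case, $n_\varphi(U)$ denotes the join of all $K$ satisfying~\eqref{eq:cover}.
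\end{defn}

Since each $\alpha^*$ preserves joins, $V\le n_\varphi(U)$ holds iff $\alpha^*(V)\to\alpha^*(U)$ for all $\alpha$ satisfying $\varphi$. It follows that $n_\varphi$ is a nucleus.

The proposition~\eqref{eq:cover} is the interpretation of a formula $\forall\alpha\,(\varphi(\alpha)\to\sigma(\alpha))$, where $\sigma$ is $\Sigma^0_1$ in the parameters $K$ and $K'\mapsto\neg\neg(K'\le U)$. If $\varphi$ is $\exists m\,\pi(m,\alpha)$ with $\pi$ in $\Pi^0_1$, then this is $\forall m\,\forall\alpha\,(\pi\to\sigma)$, which is arithmetical by the first fact above. So every $\Sigma^0_2$ formula is representable, and in particular the true formula $\top$ is.

\begin{lem}\label{lem:forall}
If $\varphi$ is representable, then $\forall\alpha\,\varphi(\alpha)$ holds iff $n_\varphi\le n_\top$.
\end{lem}
\begin{proof}
If $\varphi$ holds everywhere, then $n_\varphi=n_\top$. Conversely, let $n_\varphi\le n_\top$ and $\alpha:\mathcal{P}$. As $\varphi(\alpha)$ is $\neg\neg$-stable, it suffices to refute $\neg\varphi(\alpha)$.

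Put $U\is\bigvee\{K\mid\neg\alpha^*(K)\}$, so that $\alpha^*(U)$ is false. If $\gamma:\mathcal{P}$ and $\gamma^*(U)$ is false, then $\neg\alpha^*(K)$ implies $\neg\gamma^*(K)$ for all $K$. Taking for $K$ the generators and their complements, we get $\gamma=\alpha$. Thus, if $\neg\varphi(\alpha)$, then $\gamma^*(U)$ holds for every $\gamma$ satisfying $\varphi$. This gives $\top=n_\varphi(U)\le n_\top(U)$, so $\alpha^*(U)$ holds, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:z2}
If the order of $\Nuc{\mathbf{C}}$ is small, then the above interpretation validates classical second-order arithmetic with full comprehension.
\end{thm}
\begin{proof}
We show, by an external induction on $n\ge1$, that all instances of $\Pi^1_n$ formulas are small. By Lemma~\ref{lem:forall} and the hypothesis, $\forall\alpha\,\varphi(\alpha)$ is small whenever $\varphi$ is representable. The case $n=1$ follows, as $\Sigma^0_2$ formulas are representable.

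Assume the claim for $n$, and let $\varphi$ be $\Sigma^1_n$. Then~\eqref{eq:cover} is $\Pi^1_n$, so $\varphi$ is representable and $\forall\alpha\,\varphi(\alpha)$ is small. This is the claim for $n+1$. All instances of all formulas are therefore small, which gives comprehension.
\end{proof}

Second-order arithmetic is much stronger than Martin-L\"of Type Theory with univalence~\cite{rathjen-ua}. The patch of a spectral locale avoids this obstacle because Scott continuous nuclei can be compared on a basis~\cite[Section~6]{tosun-escardo}.

\section{Joins of nuclei}\label{sec:models}

It remains to consider the weakest reading of the question, in which the order may be large and no basis is required. We construct a model whose small propositions form a chain with a gap, and two nuclei whose join would have to fill the gap. A variant shows that the basis cannot be omitted from Theorem~\ref{thm:main}. Presheaves on long chains were used for a related purpose by Bauer and Lumsdaine~\cite{bauer-lumsdaine}.

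In this section, the metatheory is ZFC with arbitrarily large inaccessible cardinals. We rely on Shulman's theorem~\cite[Section~11]{shulman} that every Grothendieck $\infty$-topos is presented by a model of Martin-L\"of Type Theory with univalent universes and propositional resizing. In this model, the type formers are the corresponding categorical constructions, and the universes $\UU_0,\UU_1,\dots$ are the object classifiers for a sequence of sufficiently large inaccessible cardinals.

\subsection{The universe of tame presheaves}

Fix an inaccessible cardinal $\kappa$, below those used for the universes. Let $T$ be one of the linear orders
\[
  T_1\is\kappa+\kappa^{\mathsf{op}}
  \qquad\text{and}\qquad
  T_2\is\kappa^{\mathsf{op}}.
\]
We write $\gamma$ for the elements of $\kappa$ and $\gamma^*$ for those of $\kappa^{\mathsf{op}}$, so that $T_1$ is
\[
  0<1<\dots<\gamma<\cdots\quad\cdots<\gamma^*<\dots<1^*<0^*.
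\]
For $\alpha<\kappa$, let $C_\alpha\subseteq T$ consist of the elements of $T$ of the form $\gamma$ or $\gamma^*$ with $\gamma\ge\alpha$. This is a convex subset with greatest element $\alpha^*$, and its complement has fewer than $\kappa$ elements.

We work in the $\infty$-topos of presheaves of spaces on $T$. A type at stage $t$ is a presheaf on $\dn t=\{u\mid u\le t\}$. A closed proposition is valid iff it holds at the top stage $0^*$. In particular, a valid existential statement has a global witness.

\begin{defn}[Tame presheaf]
A presheaf $A$ on $\dn t$ is \emph{$\alpha$-tame} if its values are essentially $\kappa$-small and $A(v)\to A(u)$ is an equivalence whenever $u\le v$ lie in $C_\alpha\cap\dn t$. It is \emph{tame} if it is $\alpha$-tame for some $\alpha<\kappa$.
\end{defn}

An $\alpha$-tame presheaf is $\gamma$-tame for all $\gamma$ with $\alpha\le\gamma<\kappa$. Tameness is stable under equivalence and restriction, so it defines a subobject $\VV$ of $\UU_0$.

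\begin{lem}\label{lem:family}
Let $A$ be a tame presheaf on $\dn t$ and let $B:A\to\VV$ be a family at stage $t$. Then the total space $\sum_A B$ is tame.
\end{lem}
\begin{proof}
At each stage, the total space has a $\kappa$-small base and $\kappa$-small fibres, so it is $\kappa$-small. If $t$ is in the lower half of $T_1$, then $C_\alpha\cap\dn t$ is empty for large $\alpha$, and there is nothing more to prove.

Otherwise, choose $\alpha$ such that $\alpha^*\le t$ and $A$ is $\alpha$-tame. Choose a point $a$ in each connected component of $A(\alpha^*)$. There are fewer than $\kappa$ of these, and each fibre $B_a$ is a tame presheaf on $\dn\alpha^*$. By the regularity of $\kappa$, they are all $\gamma$-tame for a single $\gamma\ge\alpha$. Let $u\le v$ be in $C_\gamma$. The maps $A(\alpha^*)\to A(v)\to A(u)$ are equivalences, and over the image of $a$ the restriction map of the total space is the equivalence $B_a(v)\to B_a(u)$. So the total space is $\gamma$-tame.
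\end{proof}

For a subset $S\subseteq T$, we write $\Map_S(A,B)$ for the space of maps between the restrictions of $A$ and $B$ to $S$.

\begin{lem}\label{lem:maps}
Let $A$ and $B$ be $\alpha$-tame presheaves on $\dn v$. Let $S$ be obtained from $\dn v$ by deleting all elements of $C_\alpha\cap\dn v$ other than the greatest.
\begin{enumerate}
\item The restriction $\Map_{\dn v}(A,B)\to\Map_S(A,B)$ is an equivalence, and these spaces are $\kappa$-small.
\item If $u\le v$ lie in $C_\alpha$, then $\Map_{\dn v}(A,B)\to\Map_{\dn u}(A,B)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For a deleted element $w$, the least element of $S$ above $w$ is the greatest element $c$ of $C_\alpha\cap\dn v$. Since $A(c)\to A(w)$ is an equivalence, $A$ is the left Kan extension of its restriction to $S$. This gives the first claim. The second follows because $|S|<\kappa$ and $\kappa$ is inaccessible.

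(ii) The right Kan extension of the restriction of $B$ to $\dn u$ has the value $B(\min(w,u))$ at $w\le v$. By the convexity of $C_\alpha$, it is $B$ itself.
\end{proof}

\begin{prop}\label{prop:model}
Interpreting the ground universe by $\VV$, and the other universes as before, gives a model of the base theory with univalence and sheafification.
\end{prop}
\begin{proof}
Internally, $\VV:\UU_1$ is the type of pairs of an element of $\UU_0$ and a proof of the proposition that it is tame. It is decoded through the first component, and hence it is univalent. We must show that the type formers preserve tameness, and this can be checked at each stage $t$.

By Lemma~\ref{lem:family}, in each case we may choose one $\alpha$ such that the given types and the total spaces of the given families are all $\alpha$-tame. The empty type, the unit type, $\NatTy$, binary and dependent sums, identity types, lists, truncations, and set quotients are computed stage by stage, so they are $\alpha$-tame. The value of $\prod_A B$ at $v$ is the fibre over the identity of
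\[
  \Map_{\dn v}\bigl(A,\textstyle\sum_A B\bigr)\to\Map_{\dn v}(A,A),
\]
so $\prod_A B$ is $\alpha$-tame by Lemma~\ref{lem:maps}.

For sheafification, let the sets $I$, $\sum_{i:I}e_i$, and $A$ be $\alpha$-tame, and put $F(Z)\is\sum_{i:I}(e_i\to Z)$. Its value at $v$ is the disjoint union of the sets $\Map_{\dn v}(e_i,Z)$ for $i\in I(v)$. Choose an infinite regular cardinal $\mu$ with $|T\setminus C_\alpha|<\mu<\kappa$. By Lemma~\ref{lem:maps}, $F$ preserves $\alpha$-tame sets. It also preserves colimits of $\mu$-chains of them, since part (i) of that lemma expresses $\Map_{\dn v}(e_i,Z)$ as a limit of fewer than $\mu$ values of $Z$.

Let $A_0\is A$. Let $A_{\xi+1}$ be the quotient of $A_\xi+F(A_\xi)$ by the equations~\eqref{eq:ext}, reading $\ext_i(f)$ as the pair $(i,f)$. At limit ordinals, take colimits. The set $A_\mu$ is $\alpha$-tame. As $F$ preserves this colimit, $A_\mu$ has operations $\ext_i$ satisfying~\eqref{eq:ext}, and so it is an $e$-sheaf. Any map $g$ from $A_\xi$ to an $e$-sheaf extends uniquely to $A_{\xi+1}$, by sending $(i,f)$ to the unique element that extends $g\circ f$. Hence $A_\mu$ is a sheafification of $A$.

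The same constructions, without the tameness condition and with $\mu=\kappa^+$, apply in the higher universes. By univalence, truncations, quotients, and sheafifications are unique, so their existence at every stage provides the required operations.
\end{proof}

\subsection{Two nuclei without a join}

From now on, $\UU$ is the ground universe of the model, so that $\Omega$ is the presheaf of tame propositions. A proposition at stage $t$ is a lower subset of $\dn t$. It is tame iff, for some $\alpha$, it contains all or none of $C_\alpha\cap\dn t$.

\begin{thm}\label{thm:gap}
None of the following is provable for the ground universe in the base theory with univalence, sheafification, and weak excluded middle.
\begin{enumerate}
\item For some admissible locale $X$, the poset $\Nuc{X}$ has binary joins.
\item For some admissible locale $X$, the order of $\Nuc{X}$ is small.
\item Every monotone map $\Omega\to\Omega$ has a least fixed point.
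\end{enumerate}
\end{thm}
\begin{proof}
Take $T=T_1$, and let $G$ be its lower half $\kappa$. The lower sets at each stage are linearly ordered. So $(p\to q)\vee(q\to p)$ holds for all propositions, and hence so does $\neg p\vee\neg\neg p$. At a stage in $G$, all lower sets are tame. At any other stage, all lower sets are tame except $G$.

For $Z\subseteq T$ and a lower set $R\subseteq\dn t$, put
\[
  j_Z(R)\is\{u\le t\mid Z\cap\dn u\subseteq R\}.
\]
This is the largest lower subset of $\dn t$ that meets $Z$ in the same set as $R$ does. The operation $j_Z$ commutes with restriction and satisfies the nucleus laws. Suppose that $Z\cap G$ is unbounded in $G$. Then $R\subsetneq G$ implies $j_Z(R)\subsetneq G$, while $R\supsetneq G$ implies $j_Z(R)\supsetneq G$. So $j_Z$ preserves tameness and defines a global element of $\Nuc{\One}$.

(i) Let $Z_0$ consist of $T\setminus G$ and the even ordinals in $G$, and let $Z_1$ consist of $T\setminus G$ and the odd ones. Write $j_0$ and $j_1$ for the two nuclei. As $T\setminus G\subseteq Z_i$, we have
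\begin{equation}\label{eq:bound}
  j_i(R)\subseteq R\cup G
\end{equation}
at every stage. A proper lower subset of $G$ has the form $\{u\mid u<\gamma\}$, and at the top stage one of the two nuclei adds $\gamma$ to it. The common global fixed points of $j_0$ and $j_1$ in $\Omega$ are therefore exactly the lower sets $P\supsetneq G$. There is no least one, for if $\gamma^*\in P$, then $\dn(\gamma+1)^*$ is a smaller one.

Suppose that $j_0$ and $j_1$ had a join $m$. Then $P\is m(\bot)$ would be a common global fixed point. Choose a lower set $Q$ with $G\subsetneq Q\subsetneq P$. By~\eqref{eq:bound}, the closed nucleus $Q\vee(-)$ is above $j_0$ and $j_1$, and hence above $m$. Evaluating at $\bot$ gives $P\subseteq Q$, a contradiction. So it is not valid that $\Nuc{\One}$ has binary joins, and by Corollary~\ref{cor:retract}, (i) is not valid.

(ii) The proposition $j_G\le\id$ holds at every stage in $G$. It fails at every stage $\gamma^*$, where $j_G$ sends $\dn(\gamma+1)^*$ to $\dn\gamma^*$. Its truth value is thus $G$, which is not tame. By Corollary~\ref{cor:retract}, (ii) is not valid.

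(iii) The fixed points of the monotone map $j_0\circ j_1$ are the common fixed points of $j_0$ and $j_1$, and we have seen that there is no least global one.
\end{proof}

\begin{thm}\label{thm:separation}
The base theory with univalence and sheafification has a model in which $\Nuc{X}$ is a frame for every locale $X$ with a small basis, but $\Omega$-resizing fails for the ground universe.
\end{thm}
\begin{proof}
Take $T=T_2$. Every lower set is empty or of the form $C_\alpha$, and so it is tame. Thus every proposition of every universe is small. Every subset of a frame with a small basis then has a join, namely the join of the basic elements below some member of the subset. Such a frame is therefore a frame in the elementary topos of sets in $\UU^+$, whose subobject classifier is $\Omega$. By the topos-valid theorem, its nuclei form a frame there, and their order is small because all propositions are. On the other hand, $\Omega$ has $\kappa$ elements at each stage, so it is not tame at any stage.
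\end{proof}

\section{Summary and discussion}

We have answered the question left open in~\cite{tosun-escardo,arrieta,tosun-thesis} under each of its readings. The nuclei on a nontrivial spectral locale cannot be shown to have binary joins, or to have a small order. For the Cantor locale, a small order already gives second-order arithmetic. Given sheafification, being a frame with a small basis is equivalent to $\Omega$-resizing, and so is the existence of dissolutions. The construction of the patch in~\cite{tosun-escardo} therefore had to avoid the frame of all nuclei. Freely complementing the compact opens of a spectral locale is predicative, whereas freely complementing all of its opens cannot be done among locales with small bases.

Theorem~\ref{thm:gap} also bears on fixed point theorems, which Escard\'o~\cite{joins} used to construct joins of nuclei in a topos. De Jong and Escard\'o~\cite{small-types} refuted Tarski's theorem for arbitrary large lattices using the ordinals, which have no small basis. For subsets of $\NatTy$, least fixed points of arbitrary monotone operators are known to add proof-theoretic strength to constructive set theory~\cite{rathjen-gid}. In our first model, the least fixed point theorem fails for a frame with a one-element basis, even though the type of $\neg\neg$-stable propositions is small there.

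The results have not been formalised, and we leave two questions open.
\begin{enumerate}
\item Can sheafification be removed from Theorem~\ref{thm:main}? It is used only in Theorem~\ref{thm:clavius}. Without it, conditions (ii)--(vi) still yield a Clavius family, and they remain unprovable by Theorem~\ref{thm:separation}.
\item Which principle is equivalent to the nuclei forming a frame when no basis is required? It follows from the smallness of all propositions and yields second-order arithmetic, but it does not imply $\Omega$-resizing.
\end{enumerate}

\end{document}
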